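\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\title{Sharp rates for learning Ising models from one sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dagan, Daskalakis, Dikkala and Kandiros showed that the interaction matrix of an Ising model can be estimated from one sample, provided that it lies in a known family of bounded infinity norm and small metric entropy. We sharpen their rate and weaken their assumption.

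Our main theorem says that, at any temperature, the error of maximum pseudo-likelihood is at most the complexity of an associated Gaussian regression problem, with no further dependence on the number $n$ of spins. The error for combinations of $k$ known matrices drops from $\sqrt{k\log n}$ to the optimal $\sqrt k$, and for nonparametric families it drops by a power of $n$. We then replace the infinity norm by the spectral norm. At high temperature we determine the minimax rate of every convex family up to constants. At arbitrary temperature we determine the worst-case rate for families of a given Gaussian width, and we obtain error $\sqrt k$ for combinations of up to $\Omega(n)$ Sherrington--Kirkpatrick matrices. The proofs rest on a decoupling inequality for the derivative of the pseudo-likelihood that needs no weak dependence.
\end{abstract}

\section{Introduction}

The \emph{Ising model} is the basic Markov random field for binary data. Its parameters are an \emph{interaction matrix} $J$, meaning a symmetric $n\times n$ matrix with zero diagonal, and an external field $h\in\R^n$:
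\begin{equation}\label{eq:ising}
\Pr\nolimits_{J,h}[x]\propto\exp\left(x^\top Jx/2+h^\top x\right),\qquad x\in\{\pm1\}^n.
\end{equation}
We write $\Pr_J$ when $h=0$. Data on a social or spatial network often consist of a single configuration $x$. This led Dagan, Daskalakis, Dikkala and Kandiros \cite{DDDK21} to the following problem.

\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Estimation from one sample.} A family $\J$ of interaction matrices is known. We observe one $x\sim\Pr_{J^*}$, with $J^*\in\J$ unknown. How small can $\|\hat J(x)-J^*\|_F$ be made?
\end{minipage}}\medskip

The problem includes estimation from independent samples, which corresponds to block-diagonal matrices. Suppose that $\|J\|_\infty=\max_i\sum_j|J_{ij}|$ is at most $M$ on $\J$, and let $H(\epsilon)=\log N(\J,\|\cdot\|_2,\epsilon)$ be the metric entropy of $\J$ in spectral norm. In its strongest form, the main theorem of \cite{DDDK21} gives, with probability $1-\delta$,
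\begin{equation}\label{eq:old}
\|\hat J-J^*\|_F^2\le C(M)\Big(\inf_{\epsilon>0}\{n\epsilon+H(\epsilon)\}+\log\log n+\log(1/\delta)\Big).
\end{equation}
To our knowledge this is still the best bound for general families. Its authors expected that it is not tight, and noted that chaining meets technical obstacles in this setting. The bound also says nothing about spin glasses, whose infinity norm is of order $\sqrt n$.

We address both points. Theorem~\ref{thm:main} replaces the entropy in \eqref{eq:old} by the supremum of a Gaussian process, to which chaining applies directly. Theorems~\ref{thm:minimax} and~\ref{thm:spectral} need no bound on the infinity norm. Table~\ref{tbl} summarizes the rates.

\begin{table}[ht]
\centering\small\def\arraystretch{1.25}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Family} & \textbf{Previous bound} & \textbf{This paper}\\
\hline
\multicolumn{3}{|c|}{Bounded infinity norm, any temperature}\\
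\hline
Arbitrary & $n\epsilon+H(\epsilon)+\log\log n$ & $n\epsilon^2+H(\epsilon)+1$ (Cor.~\ref{cor:entropy})\\
$H(\epsilon)\le\epsilon^{-p}$ & $n^{p/(p+1)}$ & $n^{p/(p+2)}$ (Cor.~\ref{cor:entropy}), optimal\\
Combinations of $k$ matrices & $k\log n$ & $k$ (Cor.~\ref{cor:linear}), optimal\\
$s$-sparse combinations & $s\log(nk)$ & $s\log(ek/s)$ (Cor.~\ref{cor:linear})\\
\hline
\multicolumn{3}{|c|}{Bounded spectral norm}\\
\hline
Convex, high temperature & --- & $r_*(\J)^2$ (Thm.~\ref{thm:minimax}), optimal\\
Gaussian width $\le\epsilon n$ & --- & $n/\log^2(1/\epsilon)$ (Thm.~\ref{thm:spectral}), optimal\\
$k\le cn$ spin glass matrices & $1$ for $k=1$ \cite{Cha07a} & $k$ (Thm.~\ref{thm:spectral})\\
\hline
\end{tabular}
\caption{The squared error $\|\hat J-J^*\|_F^2$ from one sample, at constant confidence and up to constant factors. The previous bounds in the upper half are from \cite{DDDK21}. The rate $r_*^2$ is optimal for each family; the other rates marked optimal are so in the worst case (Section~\ref{sec:lb-results}).}
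\label{tbl}
\end{table}

\section{Our Results}

Families $\J$ are assumed compact. Our estimators minimize Besag's negative log pseudo-likelihood \cite{Bes75},
\[
\varphi(J)=\sum_{i=1}^n\big(\log(2\cosh(J_ix))-x_iJ_ix\big),
\]
where $J_i$ is the $i$-th row of $J$. A \emph{maximum pseudo-likelihood estimator (MPLE) over $\J$} is any $\hat J\in\J$ with $\varphi(\hat J)\le\min_\J\varphi+1$. Since $\varphi$ is convex, an MPLE can be found in polynomial time when $\J$ is convex and has efficient projections \cite{DDDK21}.

\subsection{A general upper bound}

Fix a vector $z$, and imagine observing $J^*z$ in Gaussian noise. The next definition measures the complexity of least squares in that problem, for the worst $z$. It is an offset complexity in the sense of \cite{LRS15}.

\begin{definition}
For a bounded set $\A$ of $n\times n$ matrices, $\sigma>0$ and $g\sim N(0,\Id)$, let
\[
G_\sigma(\A)=\max_{z\in\{-1,0,1\}^n}\E\sup_{A\in\A\cup\{0\}}\Big(\sigma\ip{g}{Az}-\|Az\|_2^2-\|A\|_F^2\Big).
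\]
The \emph{Gaussian width} of $\A$ is $W(\A)=\max_{z\in\{-1,0,1\}^n}\E\sup_{A\in\A}\ip{g}{Az}$.
\end{definition}

Note that $W$ is invariant under translations, and that $G_\sigma(\A)\le\sigma W(\A)$ if $0\in\A$. We measure the error in a norm that dominates the Frobenius norm:
\[
\|A\|_x^2:=\|A\|_F^2+\|Ax\|_2^2 .
\]

\begin{theorem}\label{thm:main}
For every $M\ge1$ there are $\sigma,C(M)\le e^{O(M)}$ such that the following holds. Let $J^*$ and all members of $\J$ be interaction matrices of infinity norm at most $M$, and let $x\sim\Pr_{J^*}$. With probability at least $1-\delta$, every MPLE over $\J$ satisfies
\[
\|\hat J-J^*\|_x^2\le C(M)\Big(\min_{J\in\J}\|J-J^*\|_x^2+G_\sigma(\J-J^*)+\log(2/\delta)\Big).
\]
\end{theorem}

The theorem does not require $J^*\in\J$. When $J^*\in\J$, the first term vanishes.

\subsection{Applications of the upper bound}

In this subsection $J^*\in\J\subseteq\{J:\|J\|_\infty\le M\}$, all bounds hold with probability at least $1-\delta$, and $\lesssim$ hides a factor $e^{O(M)}$.

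\subsubsection{One sample}

\begin{corollary}\label{cor:linear}
If $\J$ lies in a union of $m$ linear subspaces of dimension at most $k$, then the MPLE satisfies $\|\hat J-J^*\|_F^2\lesssim k+\log m+\log(2/\delta)$.
\end{corollary}

This gives squared error $k$ for combinations of $k$ known matrices, $s\log(ek/s)$ for $s$-sparse combinations, and $\log|\J|$ for finite families. The first and last match the lower bounds of \cite{DDDK21}.

\begin{corollary}\label{cor:entropy}
Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] For $0\le a\le\epsilon$, the MPLE over $\J$ satisfies
\[
\|\hat J-J^*\|_F^2\lesssim n\epsilon^2+H(\epsilon)+na+\sqrt n\int_a^\epsilon\sqrt{H(u)}\,du+\log(2/\delta).
\]
\item[(b)] The MPLE over a smallest $\epsilon$-cover of $\J$ in spectral norm satisfies
\[
\|\hat J-J^*\|_F^2\lesssim n\epsilon^2+H(\epsilon)+\log(2/\delta).
\]
\end{enumerate}
\end{corollary}

Since $H(2M)=0$, only $\epsilon\le2M$ matters. The choice $a=\epsilon$ therefore recovers \eqref{eq:old}, for the same estimator and without the term $\log\log n$. If $H(\epsilon)=O(\epsilon^{-p})$, the squared error improves from $n^{p/(p+1)}$ to $n^{p/(p+2)}$. This follows from (a) with $a=0$ when $p<2$, and from (b) for all $p$. For example, for a path with couplings $J_{i,i+1}=f(i/n)$ and an unknown bounded $1$-Lipschitz $f$, it improves from $n^{1/2}$ to $n^{1/3}$.

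\begin{corollary}\label{cor:hull}
If $\J$ is the convex hull of $k$ matrices, then the MPLE satisfies $\|\hat J-J^*\|_F^2\lesssim\sqrt{n\log k}+\log(2/\delta)$.
\end{corollary}

\subsubsection{Several samples}

\begin{corollary}\label{cor:multi}
Let $\J$ consist of all interaction matrices with $\|J\|_\infty\le M$. Given $\ell$ independent samples, the MPLE satisfies
\[
\|\hat J-J^*\|_F^2\lesssim\min\left\{\frac{n^2}{\ell},\ n\sqrt{\frac{\log 2n}{\ell}}\right\}+\frac{\log(2/\delta)}{\ell}.
\]
\end{corollary}

\subsection{Beyond bounded infinity norm}

Let $D_if(x)$ be half the difference between the values of $f$ with $x_i$ set to $1$ and to $-1$. We call $J$ \emph{$\Lambda$-high-temperature} if $\Var f\le\Lambda\,\E\sum_i(D_if)^2$ under $\Pr_{J,h}$, for every $f$ and every $h$. This holds with $\Lambda=1/\alpha$ if $\|J\|_\infty\le1-\alpha$ \cite{Wu06}, and also if $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\alpha$ \cite{EKZ22}.

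Let $P(r)$ be the largest number of points of $\J$ that are pairwise more than $r/2$ apart and lie within distance $r$ of some point of $\J$, in Frobenius norm. Define
\[
r_*(\J)=\sup\{r\ge0:r^2\le\log P(r)\},\qquad
\mathcal R(\J)=\inf_{\hat J}\sup_{J^*\in\J}\E\|\hat J(x)-J^*\|_F^2 .
\]

\begin{theorem}\label{thm:minimax}
Let $\J$ be a convex family of $\Lambda$-high-temperature interaction matrices of spectral norm at most $K$. Then
\[
c\,r_*(\J)^2\le\mathcal R(\J)\le C\,r_*(\J)^2,
\]
where $c,C>0$ depend only on $K$ and $\Lambda$.
\end{theorem}

At low temperature, a bound on the spectral norm allows some spins to be almost determined by the others. Estimation remains possible, but in general the rate is different.

\begin{theorem}\label{thm:spectral}
Let $\J$ be a family of interaction matrices of spectral norm at most $K$, let $J^*\in\J$, and let $\hat J$ be an MPLE over $\J$ from one sample.
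\begin{enumerate}
\item[(a)] If $W(\J)\le\epsilon n$ with $0<\epsilon\le1/2$, then with probability at least $1-5e^{-\epsilon n}$,
\[
\|\hat J-J^*\|_F^2\le C(K)\,n/\log^2(1/\epsilon).
\]
\item[(b)] Suppose that $\J$ lies in a $k$-dimensional space $V$ of interaction matrices, and that $\|A\|_F^2\ge\alpha n\|A\|_2^2$ for all $A\in V$, where $\alpha>0$. Then with probability at least $1-\delta$,
\[
\|\hat J-J^*\|_F^2\le C(K,\alpha)\,(k+\log(2/\delta)).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sk}
Let $J_1,\dots,J_k$ be independent Sherrington--Kirkpatrick matrices, with independent $N(0,1/n)$ entries above the diagonal. Let $n$ be large and $k\le cn$, for a small universal $c>0$. With probability at least $1-e^{-cn}$ the matrices have the following property. For every $B>0$ and $\|\beta^*\|_2\le B$, given one sample from $\Pr_{\sum_i\beta_i^*J_i}$, the MPLE over $\|\beta\|_2\le B$ satisfies $\|\hat\beta-\beta^*\|_2^2\le C(B)(k+\log(2/\delta))/n$ with probability at least $1-\delta$.
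\end{corollary}

\subsection{Lower bounds}\label{sec:lb-results}

\begin{theorem}\label{thm:lower}
There are universal constants $c,C>0$ such that the following families exist.
\begin{enumerate}
\item[(a)] For $p>0$ and $n\ge n_0(p)$, a family with infinity norms at most $1$, $H(\epsilon)\le\epsilon^{-p}$ for all $\epsilon$, and $\mathcal R(\J)\ge cn^{p/(p+2)}$.
\item[(b)] For $1\le k\le cn$, a family with spectral norms at most $13$, $W(\J)\le C\sqrt{nk}$, and $\mathcal R(\J)\ge cn/\log^2(n/k)$.
\item[(c)] For every $m$ and a suitable $n$, a convex family with infinity norms at most $3$, $r_*(\J)\le8$, and $\mathcal R(\J)\ge cm$.
\end{enumerate}
\end{theorem}

Part (a) shows that the exponent given by Corollary~\ref{cor:entropy} is optimal. Part (b) shows that Theorem~\ref{thm:spectral}(a) is optimal for $\epsilon\ge Cn^{-1/2}$. Part (c) shows that Theorem~\ref{thm:minimax} fails at low temperature. Two questions remain open: we do not determine the minimax rate of every individual family at low temperature, and the estimators of Corollary~\ref{cor:entropy}(b) and Theorem~\ref{thm:minimax} search over a net, so they need not be efficient.

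\section{Overview of Techniques}

\paragraph{Decoupling without high temperature.}
The derivative of $\varphi$ at $J^*$ in direction $A$ is $-\ip{\xi}{Ax}$, where $\xi=x-\tanh(J^*x)$ is the vector of \emph{residuals}. Here both the noise $\xi$ and the design $Ax$ depend on the sample. In \cite{DDDK21} one conditions on many spins, so that the rest satisfy Dobrushin's condition, and takes a union bound over $O(\log n)$ such conditionings.

We keep their idea of conditioning, but use it only to freeze the design. The residuals are subgaussian at every temperature, by Chatterjee's exchangeable pair argument \cite{Cha07a,Cha07b}, and they remain so after any spins are fixed. The classical decoupling by a random half of the coordinates \cite[Section~6.1]{Ver18} then turns the derivative into an average of subgaussian linear processes. Van Handel's form \cite{vH25} of Talagrand's comparison theorem replaces these by Gaussian processes. The random half is averaged out by Jensen's inequality, so no union bound is needed.

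\paragraph{Curvature from the derivative bound.}
We also need $\|Ax\|_2\gtrsim\|A\|_F$ uniformly over large $A$. To obtain it we test $Ax$ against $A\xi$:
\[
\ip{A\xi}{Ax}=\sum_i\|A_i\|_2^2\,\xi_ix_i+\sum_{i\ne j}(A^2)_{ij}\,\xi_ix_j .
\]
The first sum is at least $e^{-2M}\|A\|_F^2$ for every $x$. The second has the same form as the derivative. If we replace the test vector by $A_0\xi$, with $A_0$ in a coarse Frobenius net, the second sum becomes linear in $A$ and the derivative bound controls it. The net only needs constant relative precision, and its size is again bounded through $G_\sigma$.

\paragraph{Frozen spins.}
Without a bound on the infinity norm, $\xi_ix_i$ may be tiny. At high temperature the affected rows carry little of $\|A\|_F^2$. At low temperature we use the Hubbard--Stratonovich decomposition into product measures, as in \cite{BB19}, which lets us identify and discard these rows before drawing $x$.

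\section{Comparison to Prior Work}

\paragraph{Single-sample bounds.}
Chatterjee \cite{Cha07a} analyzed the MPLE for one parameter under a spectral norm bound, and Bhattacharya and Mukherjee \cite{BM18} refined the rates. Chen, Sen and Wu \cite{CSW24} estimate two parameters of a spin glass, the temperature and a uniform field. Local asymptotic minimaxity on inhomogeneous random graphs is studied in \cite{MBCB26}. The closest work is \cite{DDDK21}, from which we take the problem, the estimator, and the division of the analysis into a derivative bound and a curvature bound. Its sequel \cite{DDDGK21} treats an unknown external field and an interaction matrix known up to scale, with a bound of the same form $n\epsilon+\log N$. We do not treat unknown fields. Local entropy equations such as the one defining $r_*$ go back to Le Cam and Birg\'e \cite{LeC73,Bir83}, and Neykov \cite{Ney23} proved the analogue of Theorem~\ref{thm:minimax} for the Gaussian sequence model.

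\paragraph{Multiple-sample bounds.}
Corollary~\ref{cor:multi} removes a factor $\log(n\ell)$ from the bound of \cite{DDDK21}. Its second rate is the one that \cite{DDDK21} attribute to Klivans and Meka \cite{KM17}, so both now follow from a one-sample theorem. Spin glasses can be learned from polynomially many samples \cite{GM24,CK25}. Daskalakis, Kandiros and Yao \cite{DKY26} analyze the MPLE under either a bound on the infinity norm, or a bound on the spectral norm together with a modified log-Sobolev inequality. They use at least about $n^2$ samples and also obtain guarantees in total variation, which we do not consider.

\section{Notation and Background}

The letters $c,C$ denote positive constants that may change from line to line. They are universal unless stated otherwise. Covers of a set are subsets of it, and $g$ is always a standard Gaussian vector. Recall that $\|A\|_2\le\|A\|_\infty$ for symmetric $A$. A random vector $u$ is \emph{$s$-subgaussian} if $\E e^{\ip au}\le e^{s^2\|a\|_2^2/2}$ for all $a$. We use four known results.

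\begin{fact}[{\cite[Theorem~1.1]{vH25}}]\label{f:cx}
There is a universal $c_0\ge1$ such that $\E f(u)\le\E f(c_0sg)$ for every $s$-subgaussian $u$ and every convex $f:\R^n\to\R$.
\end{fact}

\begin{fact}[\cite{BG99}]\label{f:inf}
For Lipschitz $F:\R^n\to\R$, we have $\E\exp\big(\inf_y\{F(y)+\|g-y\|_2^2/2\}\big)\le\exp(\E F(g))$.
\end{fact}

\begin{fact}[Sudakov; see \cite{Ver18}]\label{f:sud}
If $v_1,\dots,v_m\in\R^n$ are pairwise at least $d$ apart, then $\E\max_i\ip g{v_i}\ge cd\sqrt{\log m}$.
\end{fact}

\begin{fact}[{\cite[Theorem~2.1]{RV13}}]\label{f:hw}
For $z$ uniform on $\{\pm1\}^n$, we have $\Pr\big[\,|\|Bz\|_2-\|B\|_F|>t\,\big]\le2e^{-ct^2/\|B\|_2^2}$.
\end{fact}

Let $u$ be $s$-subgaussian, $f$ convex and $b$-Lipschitz, $B$ a matrix, and $1\le m\le n$. Each of the following holds with probability at least $1-e^{-t}$:
\begin{align}
f(u)&\le\E f(c_0sg)+c_0sb\sqrt{2t},\label{eq:conc}\\
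\|Bu\|_2&\le c_0s\big(\|B\|_F+\|B\|_2\sqrt{2t}\big),\label{eq:norm}\\
\max_{|T|\le m}\|u_T\|_2&\le Cs\sqrt{m\log(en/m)+t}.\label{eq:sparse}
\end{align}
The first follows from Fact~\ref{f:cx} applied to $e^{\lambda f}$ and Gaussian concentration. The second is a special case of the first. The third follows from the second by a union bound over at most $(en/m)^m$ sets $T$.

\section{Analysis of the Maximum Pseudo-Likelihood Estimator}

\subsection{Outline of the proof}

For $x\sim\Pr_{J^*,h}$ and any matrix $B$, put
\[
\theta=J^*x+h,\qquad \xi=x-\tanh\theta,\qquad S(B)=\sum_{i\ne j}B_{ij}\xi_ix_j .
\]
Since $\xi_ix_i=1-x_i\tanh\theta_i$, we have
\begin{equation}\label{eq:sign}
e^{-2|\theta_i|}\le\xi_ix_i\le2 .
\end{equation}
Let $q(\theta,v)=\log\cosh(\theta+v)-\log\cosh\theta-v\tanh\theta$. For $h=0$ and any interaction matrix $A$,
\begin{equation}\label{eq:taylor}
\varphi(J^*+A)-\varphi(J^*)=Q(A)-S(A),\qquad Q(A):=\sum_iq(\theta_i,A_ix).
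\end{equation}
The function $q(\theta,\cdot)$ is convex with its minimum at $0$, and $e^{-2|u|}\le\sech^2u\le1$. Hence
\begin{equation}\label{eq:q}
\tfrac12e^{-2|\theta|-2}\min(v^2,1)\le q(\theta,v)\le\tfrac12v^2 .
\end{equation}

Theorem~\ref{thm:main} follows from an upper bound on $S$ and a lower bound on $Q$. Both use the next lemma, which is proved in Section~\ref{sec:residual}.

\begin{lemma}[Residuals]\label{lem:res}
If $\|J^*\|_2\le K$, then $\xi$ is $\sqrt2(1+K)$-subgaussian, for every $h$.
\end{lemma}

\begin{lemma}[Derivative]\label{lem:der}
Let $\|J^*\|_2\le K$, let $h$ be arbitrary, and put $\kappa=6c_0(1+K)$. Fix a bounded set $\A$ of matrices, a matrix $B$ with $\|B\|_2\le1$, and $\sigma,t>0$. With probability at least $1-e^{-t}$,
\begin{equation}\label{eq:der}
S(BA)\le\frac\kappa\sigma\Big(2\|A\|_x^2+G_\sigma(\A)+\sigma^2t\Big)\qquad\text{for all }A\in\A.
\end{equation}
If $0\in\A$ and $\|A\|_2\le1$ on $\A$, then with probability at least $1-e^{-t}$,
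\begin{equation}\label{eq:derW}
S(BA)\le\kappa\big(W(\A)+4\sqrt{nt}\big)\qquad\text{for all }A\in\A.
\end{equation}
\end{lemma}

\begin{lemma}[Curvature]\label{lem:curv}
There is a universal $C_1$ such that the following holds. Let $M\ge1$, $\|J^*\|_\infty\le M$, $h=0$, $\gamma=e^{-2M}$ and $\kappa=6c_0(1+M)$. Let $\A$ be a set of symmetric matrices of spectral norm at most $2M$, and let $\sigma\ge C_1\kappa^2/\gamma^3$ and $t\ge1$. With probability at least $1-e^{-t}$,
\[
\|A\|_F^2\le(32\kappa/\gamma)^2\|Ax\|_2^2+G_\sigma(\A)+\sigma^2t\qquad\text{for all }A\in\A.
\]
\end{lemma}

\subsection{Bounding the derivative}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
Let $I$ be a uniformly random subset of $[n]$, independent of $x$. Define
\[
z_i=x_i\mathbf 1(i\notin I),\qquad \xi^I_i=\xi_i\mathbf 1(i\in I),\qquad u=(4/\kappa)B^\top\xi^I .
\]
The event $\{i\in I,\ j\notin I\}$ has probability $1/4$ if $i\neq j$ and $0$ if $i=j$. Also $\E_Izz^\top=(xx^\top+\Id)/4$. So for every $x$ and $A$,
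\begin{equation}\label{eq:decouple}
S(BA)=\kappa\,\E_I\ip u{Az},\qquad \|A\|_x^2=4\,\E_I\|Az\|_2^2 .
\end{equation}

Conditioning on $z$ means fixing $I$ and the spins $x_{-I}$ outside $I$. Given $z$, the vector $x_I$ is an Ising model with matrix $J^*_{II}$ and field $h_I+J^*_{I,-I}x_{-I}$, and its residual vector is exactly $\xi_I$. Since $\|J^*_{II}\|_2\le K$ and $4\sqrt2<6$, Lemma~\ref{lem:res} shows that $u$ is $(1/c_0)$-subgaussian given $z$.

Consider the convex Lipschitz functions
\begin{align*}
F_z(w)&=\sigma^{-2}\sup_{A\in\A\cup\{0\}}\big(\sigma\ip w{Az}-\|Az\|_2^2-\|A\|_F^2\big),\\
\tilde F_z(w)&=\sigma^{-2}\sup_{A\in\A\cup\{0\}}\big(\sigma\ip w{Az}-\tfrac32\|Az\|_2^2-\|A\|_F^2\big).
\end{align*}
From $\sigma\ip{w-y}{Az}\le\frac12\|Az\|_2^2+\frac{\sigma^2}2\|w-y\|_2^2$ we get $\tilde F_z(w)\le F_z(y)+\|w-y\|_2^2/2$ for all $w,y$. Fact~\ref{f:cx}, applied to $e^{\tilde F_z}$, and then Fact~\ref{f:inf} give
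\[
\E\big[e^{\tilde F_z(u)}\,\big|\,z\big]\le\E_g e^{\tilde F_z(g)}\le e^{\E_gF_z(g)}\le e^{G_\sigma(\A)/\sigma^2}.
\]
(The middle step is a form of Vitale's inequality \cite{Vit96}.) By \eqref{eq:decouple},
\[
Y:=\sigma^{-2}\sup_{A\in\A}\Big(\frac\sigma\kappa S(BA)-2\|A\|_x^2\Big)\le\E_I\tilde F_z(u).
\]
Jensen's inequality yields $\E e^Y\le e^{G_\sigma(\A)/\sigma^2}$, and Markov's inequality gives \eqref{eq:der}. For \eqref{eq:derW}, use $\|A\|_x^2\le2n$ and $G_\sigma\le\sigma W$, and take $\sigma=2\sqrt{n/t}$.
\end{proof}

\subsection{Bounding the curvature}

We first show that $G_\sigma$ controls coarse Frobenius nets. The argument adapts Talagrand's minoration for chaos processes \cite{Tal92}.

\begin{lemma}\label{lem:net}
There is a universal $C_0$ such that the following holds. Let $\|A\|_2\le b$ and $\|A\|_F\le R$ for all $A\in\A$, and let $0<\eta\le1$. If $\sigma\ge C_0b/\eta^2$, $R\ge C_0b/\eta$ and $R^2\ge G_\sigma(\A)$, then
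\[
\log N(\A,\|\cdot\|_F,\eta R)\le C_0R^2/(\sigma\eta)^2 .
\]
\end{lemma}

\begin{proof}
Let $T=c_1(\eta R/b)^2$ for a small universal $c_1$. Taking $C_0$ large ensures $T\ge2$. Suppose that $A_1,\dots,A_m\in\A$ are pairwise more than $\eta R$ apart and that $m\le e^T$. Draw $z$ uniformly from $\{\pm1\}^n$. By Fact~\ref{f:hw}, each of the inequalities
\[
\|(A_i-A_j)z\|_2\ge\eta R/2\quad(i\neq j),\qquad\|A_iz\|_2\le2R
\]
fails with probability at most $2e^{-3T}$. There are at most $e^{2T}$ of them, so some $z$ satisfies them all. For this $z$, Fact~\ref{f:sud} gives
\[
R^2\ge G_\sigma(\A)\ge c\sigma\eta R\sqrt{\log m}-5R^2 .
\]
Hence $\log m\le T':=CR^2/(\sigma\eta)^2$, where $C$ does not depend on $C_0$. For large $C_0$ we have $T'\le T/2$. A separated set with more than $e^{T'}$ points would then have a subset of size $\lfloor e^{T'}\rfloor+1\le e^T$, which we have just excluded. So a maximal separated set has at most $e^{T'}$ points, and it is an $\eta R$-cover.
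\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curv}]
Let $R_0^2=G_\sigma(\A)+\sigma^2t$ and $\eta=\gamma/16$. The claim is trivial if $\|A\|_F\le R_0$. For $j\ge1$ let $R_j=2^jR_0$ and $\A_j=\{A\in\A:R_j/2<\|A\|_F\le R_j\}$. Since $2M\le\kappa$ and $R_j\ge\sigma$, Lemma~\ref{lem:net} applies to each nonempty $\A_j$ when $C_1$ is large. It gives an $\eta R_j$-cover $\N_j$ such that
\[
t_j:=\log|\N_j|+4^jt\le CR_j^2/(\sigma\gamma)^2 .
\]
For each $j$ and each $A_0\in\N_j$, apply \eqref{eq:der} with $B=-A_0/\kappa$ and apply \eqref{eq:norm} to $A_0\xi$, both with $t_j$ in place of $t$. The total failure probability is at most $2\sum_{j\ge1}e^{-4^jt}\le e^{-t}$. Assume that no failure occurs.

Let $A\in\A_j$, write $R=R_j$, and choose $A_0\in\N_j$ with $\|A-A_0\|_F\le\eta R$. We may assume $\|Ax\|_2\le R$, since otherwise $\|A\|_F\le\|Ax\|_2$. Then $\|A\|_x^2\le2R^2$, so for large $C_1$,
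\[
-S(A_0A)\le\frac{\kappa^2}{\sigma}\Big(5R^2+\frac{CR^2}{\gamma^2}\Big)\le\frac{\gamma R^2}{16},
\qquad
\|A_0\xi\|_2\le\kappa\big(R+\kappa\sqrt{2t_j}\big)\le2\kappa R .
\]
By \eqref{eq:sign} we have $\gamma\le\xi_ix_i\le2$, and therefore
\[
\sum_i(A_0A)_{ii}\,\xi_ix_i\ge\gamma\|A\|_F^2-2\|A-A_0\|_F\|A\|_F\ge\gamma R^2/8 .
\]
Combining these bounds,
\[
2\kappa R\,\|Ax\|_2\ge\ip{A_0\xi}{Ax}=\sum_i(A_0A)_{ii}\,\xi_ix_i+S(A_0A)\ge\gamma R^2/16 .
\]
Thus $\|A\|_F\le R\le(32\kappa/\gamma)\|Ax\|_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\A=\J-J^*$, and let $\gamma,\kappa$ be as in Lemma~\ref{lem:curv}. Put
\[
\Gamma=1+(32\kappa/\gamma)^2,\quad
\sigma=\max\{8\kappa\Gamma/\gamma,\ C_1\kappa^2/\gamma^3\},\quad
t=\log(3/\delta),\quad E=G_\sigma(\A)+\sigma^2t .
\]
Apply Lemma~\ref{lem:der} with $B=\pm\Id$, and Lemma~\ref{lem:curv}. With probability at least $1-\delta$, all $A\in\A$ satisfy
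\[
|S(A)|\le\frac{\gamma}{8\Gamma}\big(2\|A\|_x^2+E\big),\qquad\|A\|_x^2\le\Gamma\|Ax\|_2^2+E .
\]
Both $\theta_i$ and $\theta_i+A_ix$ lie in $[-M,M]$, where $\sech^2\ge\gamma$. Hence $\frac\gamma2\|Ax\|_2^2\le Q(A)\le\frac12\|Ax\|_2^2$, and \eqref{eq:taylor} gives
\[
\frac{\gamma}{4\Gamma}\|A\|_x^2-E\le\varphi(J^*+A)-\varphi(J^*)\le\|A\|_x^2+E\qquad\text{for all }A\in\A .
\]
Since $\varphi(\hat J)\le\varphi(J)+1$ for every $J\in\J$, we conclude that
\[
\frac{\gamma}{4\Gamma}\|\hat J-J^*\|_x^2\le\min_{J\in\J}\|J-J^*\|_x^2+2E+1 .
\]
The numbers $\Gamma$, $\sigma$ and $1/\gamma$ are all $e^{O(M)}$. \qed

\section{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
For fixed $z$, the vectors $(J-J^*)z$ lie in a union of $m$ subspaces of dimension at most $k+1$. Let $\Pi_1,\dots,\Pi_m$ be the orthogonal projections onto them. On the $j$-th subspace, $\sigma\ip gv-\|v\|_2^2\le\sigma^2\|\Pi_jg\|_2^2/4$. Since $\E e^{\|\Pi_jg\|_2^2/4}\le2^{(k+1)/2}$, we obtain
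\begin{equation}\label{eq:union}
G_\sigma(\J-J^*)\le\sigma^2(k+1+\log m),
\end{equation}
whether or not $J^*\in\J$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
For (b), the cover lies in a union of $e^{H(\epsilon)}$ lines, and it contains a $J$ with $\|J-J^*\|_x^2\le2n\epsilon^2$. Apply Theorem~\ref{thm:main} and \eqref{eq:union} to the cover.

For (a), we bound $G_\sigma$ for $a>0$; the case $a=0$ follows by taking a limit. Fix $z$. The set $(\J-J^*)z$ has a cover of radius $\sqrt n\,2^{-j}\epsilon$ and size at most $e^{H(2^{-j}\epsilon)}$. Let $\pi_jv$ be the point of this cover nearest to $v$. We have $\|v\|_2^2\ge\|\pi_0v\|_2^2/2-n\epsilon^2$. Also $\E\exp\big(\sigma^{-2}(\sigma\ip gw-\|w\|_2^2/2)\big)=1$ for each fixed $w$. Therefore
\[
\E\sup_v\big(\sigma\ip gv-\|v\|_2^2\big)\le\sigma^2H(\epsilon)+n\epsilon^2+\sigma\,\E\sup_v\ip g{v-\pi_0v}.
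\]
Let $m\ge0$ be the least integer with $2^{-m}\epsilon<4a$. The remainder $v-\pi_mv$ contributes at most $4na$ to the last expectation. For $1\le j\le m$, the increment $\pi_jv-\pi_{j-1}v$ has norm at most $3\sqrt n\,2^{-j}\epsilon$ and takes at most $e^{2H(2^{-j}\epsilon)}$ values. So it contributes at most $6\sqrt n\,2^{-j}\epsilon\sqrt{H(2^{-j}\epsilon)}$. These terms sum to at most $12\sqrt n\int_a^\epsilon\sqrt{H(u)}\,du$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hull}]
The supremum defining $W$ is attained at one of the $k$ matrices, and $\|Jz\|_2\le M\sqrt n$. So $G_\sigma(\J-J^*)\le\sigma W(\J)\le\sigma M\sqrt{2n\log k}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Apply the one-sample results to the block-diagonal matrices with $\ell$ equal blocks $J\in\J$. This multiplies squared Frobenius distances by $\ell$. The new family has dimension at most $n^2$, which gives the first rate. For $z=(z^1,\dots,z^\ell)$,
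\[
\E\sup_{J\in\J}\sum_{t=1}^\ell\ip{g^t}{Jz^t}\le M\sum_{i=1}^n\E\max_j\Big|\sum_{t=1}^\ell g_i^tz_j^t\Big|\le Mn\sqrt{2\ell\log2n}.
\]
This bounds $W$ and gives the second rate.
\end{proof}

\section{The Residuals Are Subgaussian}\label{sec:residual}

The proof combines the exponential moment argument of \cite{Cha07b} with the Taylor expansion used for the variance in \cite{Cha07a}.

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Write $J=J^*$. Let $x^{(i)}$ be $x$ with its $i$-th spin flipped, and let $p_i(x)=(1-x_i\tanh\theta_i)/2$ be the conditional probability of the flipped value. Then $\xi_i=2x_ip_i(x)$, and the weight $\Pr_{J,h}[x]\,p_i(x)$ is unchanged by the flip. Hence, for any function $F$,
\[
\E[\xi_iF(x)]=\E\big[x_ip_i(x)\big(F(x)-F(x^{(i)})\big)\big].
\]
Fix $a\in\R^n$, and let $f=\ip a\xi$ and $d_i=f(x)-f(x^{(i)})$. Take $F=e^{\lambda f}$ with $\lambda\ge0$. Using $|e^u-e^v|\le|u-v|(e^u+e^v)/2$ and then the same symmetry,
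\[
\big|\E[\xi_ie^{\lambda f}]\big|\le\lambda\,\E\big[p_i|d_i|e^{\lambda f}\big]\le\lambda\,\E\big[|d_i|e^{\lambda f}\big].
\]
The flip changes $\theta_j$ by $-2J_{ij}x_i$. Since $|\tanh''|\le1$, Taylor's theorem gives
\[
d_i=2a_ix_i-2x_i\sum_jJ_{ij}a_j\sech^2\theta_j+e_i,\qquad|e_i|\le2\sum_jJ_{ij}^2|a_j| .
\]
The symmetric matrix with entries $J_{ij}^2$ has row sums at most $K^2$, so its spectral norm is at most $K^2$. Thus $\|d\|_2\le2(1+K+K^2)\|a\|_2$ for every $x$. By the Cauchy--Schwarz inequality, $Z(\lambda)=\E e^{\lambda f}$ satisfies
\[
Z'(\lambda)=\sum_ia_i\,\E[\xi_ie^{\lambda f}]\le2(1+K)^2\|a\|_2^2\,\lambda Z(\lambda).
\]
Integrating gives $Z(1)\le\exp((1+K)^2\|a\|_2^2)$.
\end{proof}

\section{Estimation under a Spectral Norm Bound}

Throughout this section we assume, without loss of generality, that $K\ge1$.

\subsection{High temperature}

In this subsection constants may depend on $K$ and $\Lambda$. We first compare $J^*$ with a single alternative.

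\begin{lemma}\label{lem:single}
Let $J^*$ be $\Lambda$-high-temperature with $\|J^*\|_2\le K$. Let $A$ be an interaction matrix with $\|A\|_2\le2K$, and put $R=\|A\|_F$ and $\Delta=\varphi(J^*+A)-\varphi(J^*)$. Then
\[
\Pr[\Delta<cR^2]\le Ce^{-cR^2},\qquad\Pr[\Delta>C(R^2+t)]\le2e^{-t}\quad\text{for }t\ge1 .
\]
\end{lemma}

\begin{proof}
We have $\E x=0$ by symmetry. The second derivative of $s\mapsto\log\E e^{s\ip ax}$ is the variance of $\ip ax$ under $\Pr_{J^*,sa}$, which is at most $\Lambda\|a\|_2^2$. So $x$ is $\sqrt\Lambda$-subgaussian. Also $G_\sigma(\{A\})\le\sigma^2$, by maximizing over the line through $Az$. The second claim now follows from $\Delta\le\|Ax\|_2^2/2-S(A)$, from \eqref{eq:norm}, and from \eqref{eq:der} with $\sigma=1$.

For the first claim, let $a_i=\|A_i\|_2\le2K$, so that $\sum_ia_i^2=R^2$. Apply \eqref{eq:norm} with $t=R^2$ to $Ax$, to $A\xi$ and to $\diag(a)J^*x$. Except with probability $3e^{-R^2}$, each of $\|Ax\|_2^2$, $\|A\xi\|_2^2$ and $\sum_ia_i^2\theta_i^2$ is at most $C_2R^2$, for some constant $C_2$. In particular,
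\begin{equation}\label{eq:frozen}
\sum_{i:|\theta_i|>L}a_i^2\le C_2R^2/L^2\qquad\text{for all }L>0 .
\end{equation}
Let $\eta>0$ be a constant to be chosen last, and let $\sigma$ be a large constant depending on $\eta$. We may assume $R\ge\sigma$, by increasing $C$ in the statement. Apply \eqref{eq:der} to $\{A\}$ with $t=R^2/\sigma^2$, once with $B=\Id$ and once with $B=-A/(2K)$. Except with further probability $2e^{-R^2/\sigma^2}$,
\[
\max\{S(A),-S(A^2)\}\le(2K\kappa/\sigma)(2C_2+4)R^2\le\eta R^2 .
\]

Let $L_1^2=2C_2$ and require $\eta\le e^{-2L_1}/4$. By \eqref{eq:sign} and \eqref{eq:frozen},
\[
\ip{A\xi}{Ax}=\sum_ia_i^2\,\xi_ix_i+S(A^2)\ge e^{-2L_1}R^2/4 .
\]
Hence $\|Ax\|_2\ge c_2R$, where $c_2=e^{-2L_1}/(4\sqrt{C_2})$.

Next we show that this norm is not carried by a few large coordinates. Let $f(w)$ be the distance from $Aw$ to the box $\prod_i[-L_2a_i,L_2a_i]$. It is convex and $2K$-Lipschitz. For a large constant $L_2\ge1$,
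\[
\E f(c_0\sqrt\Lambda g)^2=R^2\,\E\big(c_0\sqrt\Lambda|g_1|-L_2\big)_+^2\le(c_2R/4)^2 .
\]
By \eqref{eq:conc}, $f(x)\le c_2R/2$ except with probability $e^{-cR^2}$. The point of the box nearest to $Ax$ then has norm at least $c_2R/2$, that is,
\[
\sum_i\min\big((A_ix)^2,L_2^2a_i^2\big)\ge c_2^2R^2/4 .
\]
Let $L_3^2=8C_2L_2^2/c_2^2$. By \eqref{eq:frozen}, the indices with $|\theta_i|>L_3$ contribute at most $c_2^2R^2/8$ to this sum. Each remaining term is at most $(2KL_2)^2\min((A_ix)^2,1)$. So \eqref{eq:q} gives $Q(A)\ge c_3R^2$, with $c_3$ independent of $\eta$. Choosing also $\eta\le c_3/2$ yields $\Delta\ge c_3R^2/2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:minimax}]
By convexity, a packing can be contracted towards the center of its ball, so $P$ is nonincreasing on $(0,\infty)$. Let $d$ be the Frobenius diameter of $\J$. We have $P(r)\ge2$ for $0<r\le d$, so $r_*\ge\min(d,\sqrt{\log2})$. If $r_*<1/2$, then $d\le r_*$ and any estimator with values in $\J$ suffices.

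Otherwise let $r=2r_*\ge1$, so that $\log P(s)\le r^2$ for all $s\ge r$. Let $\N\subseteq\J$ be a maximal set of points pairwise more than $r$ apart, and let $\hat J$ be an MPLE over $\N$. The part of $\J$ within distance $s$ of one of its points is covered by $P(s)$ balls of radius $s/2$ centered in $\J$. Iterating this down to radius $r/2$ shows that at most $e^{(j+1)r^2}$ points of $\N$ lie within distance $2^jr$ of $J^*$.

Choose $J_0\in\N$ with $\|J_0-J^*\|_F\le r$, and let $c$ be as in Lemma~\ref{lem:single}. Suppose that $\|\hat J-J^*\|_F>2^jr$. Then either $\varphi(J_0)-\varphi(J^*)\ge c4^jr^2-1$, or some $J\in\N$ at distance more than $2^jr$ from $J^*$ has $\varphi(J)-\varphi(J^*)<c\|J-J^*\|_F^2$. For $j$ larger than a constant, Lemma~\ref{lem:single} bounds the probability of these two events by
\[
2e^{-c'4^j}+\sum_{i\ge j}Ce^{(i+2)r^2-c4^ir^2}\le C'e^{-c'4^j}.
\]
Summing over $j$ gives $\E\|\hat J-J^*\|_F^2\le Cr^2$.
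\end{proof}

\subsection{Arbitrary temperature}

\begin{lemma}\label{lem:cold}
There is $L_0(K)$ such that the following holds for $L\ge L_0(K)$ and $\rho=e^{-10L}$. Let $\|J^*\|_2\le K$ and $x\sim\Pr_{J^*}$. Let $\A\ni0$ be a set of interaction matrices of spectral norm at most $1$, with $W(\A)\le\rho n$. With probability at least $1-4e^{-\rho n}$, every $A\in\A$ with $\|A\|_F\ge10K\sqrt n/L$ satisfies
\[
Q(sA)\ge s^2\rho^4n\qquad\text{for all }s\in[0,2K].
\]
\end{lemma}

\begin{proof}
We may assume $\rho n\ge1$, as the claim is otherwise vacuous. Write $\tau=e^{-L}$, so that $\rho=\tau^{10}$.

\emph{Step 1: locating the frozen spins.}
The matrix $\Sigma=J^*+2K\,\Id$ has eigenvalues in $[K,3K]$. Let $y=\Sigma x+w$, where $w\sim N(0,\Sigma)$ is independent of $x$. The joint density of $(x,y)$ is proportional to $\exp(y^\top x-y^\top\Sigma^{-1}y/2)$. So given $y$, the sample $x$ has law $\Pr_{0,y}$. Let $U=\{i:|y_i|\le L\}$.

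Except with probability $e^{-n/2}$ we have $\|w\|_2\le4K\sqrt n$. Then $\|y\|_2\le7K\sqrt n$, and so
\begin{equation}\label{eq:U}
|U^c|\le49K^2n/L^2 .
\end{equation}
By \eqref{eq:sparse}, except with probability $e^{-\rho n}$, we have $\|w_T\|_2^2\le CKL\rho n<L^2\rho n$ whenever $|T|\le2\rho n$. Then at most $\rho n$ indices have $|w_i|>L$. Since $\theta=y-2Kx-w$,
\begin{equation}\label{eq:Ugood}
|\theta_i|\le3L\quad\text{for all but at most $\rho n$ indices }i\in U .
\end{equation}

\emph{Step 2: test vectors.}
Apply Lemma~\ref{lem:net} with $b=1$, $R=\sqrt n$, $\eta=\tau^3$ and $\sigma=1/\rho$. Its hypotheses hold because $G_\sigma(\A)\le\sigma W(\A)\le n$ and $\sqrt n\ge\tau^{-5}$. We obtain a $\tau^3\sqrt n$-cover $\N$ of $\A$ with $\log|\N|\le C_0\tau^{14}n\le\rho n$.

Condition on $y$. Let $\zeta=x-\tanh y$ and $S_y$ be the residual vector and the functional $S$ of the model $\Pr_{0,y}$. Let $\Pi$ be the coordinate projection onto $U$. For $A_0\in\N$, put $B=\Pi A_0\Pi$ and $u=B\zeta$. Use \eqref{eq:derW} and \eqref{eq:sparse} with $t=2\rho n$, and take a union bound over $\N$. Except with probability $2e^{-\rho n}$, for all $A_0\in\N$, $A\in\A$ and $|T|\le2\rho n$,
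\begin{equation}\label{eq:test}
-S_y(BA)\le C\tau^5n,\qquad\|u_T\|_2\le C\tau^5\sqrt{Ln}.
\end{equation}

\emph{Step 3: counting informative rows.}
Assume \eqref{eq:U}--\eqref{eq:test}. Let $A\in\A$ have $\|A\|_F\ge10K\sqrt n/L$, and let $A_0$ be the nearest point of $\N$. The rows and columns of $A$ have norm at most $1$, so $\|\Pi A\Pi\|_F^2\ge\|A\|_F^2-2|U^c|\ge n/L^2$. By \eqref{eq:sign}, $\tau^2\le\zeta_ix_i\le2$ on $U$. Hence, for large $L$,
\[
\ip u{Ax}=\sum_{i,j\in U}(A_0)_{ij}A_{ij}\,\zeta_ix_i+S_y(BA)\ge\frac{\tau^2n}{L^2}-2\tau^3n-C\tau^5n\ge\tau^3n .
\]
Let $T=\{i\in U:|A_ix|\ge\rho\}$. The vector $u$ is supported on $U$, with $\|u\|_2\le2\sqrt n$, and $\|Ax\|_2\le\sqrt n$. If $|T|\le2\rho n$, we would get
\[
\ip u{Ax}\le\|u_T\|_2\sqrt n+2\rho n\le C\tau^5\sqrt L\,n+2\rho n<\tau^3n,
\]
a contradiction. So by \eqref{eq:Ugood}, at least $\rho n$ indices satisfy both $|A_ix|\ge\rho$ and $|\theta_i|\le3L$. Since $s\rho\le1$, \eqref{eq:q} gives $Q(sA)\ge\rho n\cdot\frac12e^{-6L-2}s^2\rho^2\ge s^2\rho^4n$.
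\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $\A$ and $L$ be as in Lemma~\ref{lem:cold}, and let $t\le\rho n$. With probability at least $1-5e^{-t}$, both that lemma's conclusion and \eqref{eq:derW} with $B=\Id$ hold. Suppose then that $\hat J-J^*=sA$, where $A\in\A$, $\|A\|_F\ge10K\sqrt n/L$ and $0\le s\le2K$. Since $\varphi(\hat J)\le\varphi(J^*)+1$,
\begin{equation}\label{eq:basic}
s^2\rho^4n\le Q(sA)\le sS(A)+1\le s\kappa\big(W(\A)+4\sqrt{nt}\big)+1 .
\end{equation}
We also have the trivial bound $\|\hat J-J^*\|_F^2\le4K^2n$.

(a) We may assume that $\epsilon n\ge1$ and, by the trivial bound, that $\epsilon$ is small in terms of $K$. Take $\A=(\J-J^*)/(2K)$, $s=2K$, $t=\epsilon n$ and $L=\log(1/\epsilon)/100$, so that $\rho=\epsilon^{1/10}$. Then \eqref{eq:basic} implies $\epsilon^{2/5}\le C(K)\epsilon^{1/2}$, which is false. Therefore $\|\hat J-J^*\|_F<20K^2\sqrt n/L$.

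(b) Let $\A$ be the unit ball of $V$ in spectral norm. The vectors $Az$ lie in a $k$-dimensional ball of radius $\sqrt n$, so $W(\A)\le\sqrt{nk}$. Take $L=\max(L_0,10K/\sqrt\alpha)$ and $t=\log(5/\delta)$. If $k+t>\rho^2n$, the trivial bound suffices. Otherwise $W(\A)\le\rho n$ and $t\le\rho n$. If $s=\|\hat J-J^*\|_2$ is nonzero, then $A=(\hat J-J^*)/s$ has $\|A\|_F\ge\sqrt{\alpha n}$, so \eqref{eq:basic} applies. It gives $\|\hat J-J^*\|_F^2\le s^2n\le C(K,\alpha)(k+t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sk}]
For a fixed unit vector $\beta$, the matrix $J_\beta=\sum_i\beta_iJ_i$ has the same law as $J_1$. By Gaussian concentration, $\|J_\beta\|_2\le3$ and $\|J_\beta\|_F^2\ge n/2$ except with probability $e^{-c'n}$. For small $c$, this holds simultaneously on a $\frac1{10}$-net of the sphere of size at most $21^k$. Approximating by the net gives $\|J_\beta\|_2\le10/3$ and $\|J_\beta\|_F\ge\sqrt{n/2}-\sqrt n/3\ge\sqrt n/3$ for all unit $\beta$. Apply Theorem~\ref{thm:spectral}(b) with $K=10B/3$ and $\alpha=1/100$.
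\end{proof}

\section{The Lower Bounds}

We use the inequalities of Fano, Pinsker and Assouad; see \cite[Chapter~2]{Tsy09}. The last is needed in the following form. Suppose that $\J$ consists of all block-diagonal matrices with $k$ blocks, each equal to $J_0$ or $J_1$, padded with zeros. If $\Pr_{J_0}$ and $\Pr_{J_1}$ are within total variation distance $1/2$, then
\begin{equation}\label{eq:assouad}
\mathcal R(\J)\ge ck\|J_0-J_1\|_F^2 .
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
We follow the Fano argument of \cite{DDDK21}. Let $J,J'\in\J$ and $A=J'-J$. By Taylor's theorem for the log-partition function, $\mathrm{KL}(\Pr_J\|\Pr_{J'})=\frac12\Var(x^\top Ax/2)$, where the variance is taken under some model on the segment from $J$ to $J'$. This model belongs to $\J$ and has mean zero. Using the high-temperature inequality twice,
\[
\mathrm{KL}(\Pr\nolimits_J\|\Pr\nolimits_{J'})\le\frac\Lambda2\,\E\|Ax\|_2^2\le\frac{\Lambda^2}2\|A\|_F^2 .
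\]
Assume $r_*>0$, and let $r=r_*/2$ and $m=P(r)$. By monotonicity $\log m\ge r^2$, so $m\ge2$. Contract a packing of size $m$ towards its center by a small factor $\lambda=\lambda(\Lambda)$. The new points lie in $\J$ and are more than $\lambda r/2$ apart. Their pairwise divergences are at most $2\Lambda^2\lambda^2r^2\le\frac1{10}\log m$. By Fano's inequality, or by Pinsker's if $m=2$, every test among them errs with average probability at least $1/4$. Hence $\mathcal R(\J)\ge(\lambda r/4)^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(a) Let $k=\lfloor n^{p/(p+2)}\rfloor$, $m=\lfloor n/(2k)\rfloor$ and $a=\frac12\sqrt{k/n}$. Let $J_0=0$, and let $J_1$ be a matching of $m$ pairs with coupling $a$. The resulting family has $2^k$ members and spectral diameter $a$. Since $k\le a^{-p}$, we get $H(\epsilon)\le\epsilon^{-p}$ for all $\epsilon$. The divergence between the two blocks is at most $ma^2/2\le1/16$, and $\|J_1\|_F^2=2ma^2\ge1/8$. Apply Pinsker's inequality and \eqref{eq:assouad}.

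(b) Let $m=\lfloor n/k\rfloor$, $b=\lceil\log^2m\rceil$ and $v=(1,1,b^{-1/2},\dots,b^{-1/2})\in\R^{b+2}$. The matrix $B_0=4(vv^\top-\diag(v_i^2))$ has spectral norm at most $12$. Its model has weights proportional to $\exp(2(x_1+x_2+s)^2)$, where $s=b^{-1/2}\sum_{i>2}x_i$. Given $s$, the event $x_1\ne x_2$ has probability at most $2e^{2s^2-2(|s|+2)^2}\le2e^{-8|s|}$. Comparing with the all-ones configuration,
\[
\Pr\big[|s|\le\sqrt b/2\big]\le2^{b+2}e^{2(\sqrt b/2+2)^2-2(\sqrt b+2)^2}\le4e^{-4\sqrt b}.
\]
So $\Pr[x_1\ne x_2]\le6e^{-4\sqrt b}\le6m^{-4}$.

Let $B_1$ be $B_0$ with the coupling between spins $1$ and $2$ increased by $1$. This makes $x_1\ne x_2$ less likely and does not change the law given $x_1=x_2$. Hence the two models are within total variation distance $6m^{-4}$. Let $J_i$ consist of $\lfloor m/(b+2)\rfloor$ disjoint copies of $B_i$. Then $\Pr_{J_0}$ and $\Pr_{J_1}$ are within distance $6m^{-3}\le1/2$, while $\|J_0-J_1\|_F^2\ge cm/\log^2m$. Now \eqref{eq:assouad} gives the bound on $\mathcal R$. The family has $2^k$ members of spectral norm at most $13$, so $W(\J)\le13\sqrt{2nk}$.

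(c) Take $m$ pairs of spins $(s_i,s_i')$ and a block of $N\ge4m$ further spins, with $N$ odd. For $\beta\in[0,1]$ and $u\in[-1,1]^m$, define $J(\beta,u)$ as follows. Any two block spins have coupling $2/N$. The spins $s_i$ and $s_i'$ have coupling $\beta$ with each other, and coupling $u_i/N$ with each block spin. These matrices form a convex family of infinity norm at most $3$.

The orthogonal projection $J(\beta,u)\mapsto J(\beta,0)$ maps the family onto a segment and moves each matrix by at most $\sqrt{4m/N}\le1$. For $r\ge8$, it sends a packing counted by $P(r)$ to points more than $r/4$ apart in an interval of length $2r$. So $P(r)\le9$, and $r_*\le8$.

Let $\bar x$ be the average spin of the block. The weight of a configuration is the Curie--Weiss weight of the block multiplied by
\[
\exp\Big(\beta\sum_is_is_i'+\bar x\sum_iu_i(s_i+s_i')\Big),
\]
a factor that lies in $[e^{-3m},e^{3m}]$. Fix $m$ and let $N\to\infty$. Under the Curie--Weiss law, $|\bar x|$ converges in probability to the positive root $\mu$ of $\mu=\tanh2\mu$. So replacing $\bar x$ by $\mu\,\mathrm{sign}(\bar x)$ in this factor changes the model by $o(1)$ in total variation, uniformly in $(\beta,u)$.

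After the replacement, the block has exactly the Curie--Weiss law, and the pairs are independent given the block. Compare two hypotheses. In the first, $\beta=0$ and $u$ is uniform on $\{\pm1\}^m$. In the second, $u=0$ and $\beta=\beta_0$, where $\tanh\beta_0=\tanh^2\mu$. Under both, the pairs are independent given the block, each with law $(1+s_is_i'\tanh^2\mu)/4$. Thus, in the original models, the two hypotheses give laws for the sample that are within $o(1)$ of each other. But $\|J(0,u)-J(\beta_0,0)\|_F^2\ge2\beta_0^2m$ for every $u$. Hence $\mathcal R(\J)\ge cm$ for large $N$.
\end{proof}

\end{document}
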